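\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\ID}{I_{\mathrm{D}}}
\newcommand{\hyp}{\mathrm{hyp}_{+}}
\newcommand{\V}{\mathrm{V}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Distributed Simulation Bound\\ for Log-Concave Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and El Gamal showed that the common entropy of $n$ random variables with a log-concave pdf exceeds their dual total correlation by at most $n^{2}\log e+9n\log n$ bits. We give a short proof of their theorem, including its bound on the entropy of the dyadic decomposition. The proof consists of a tail bound on the depth of the decomposition and two inequalities obtained by integrating the definition of log-concavity. The scaling is explicit and no randomization is needed. The same proof lowers the gap to $n\log n+(6+\log e)n+\log 96$, and we show that the leading term $n\log n$ is optimal.
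\end{abstract}

\section{Introduction}

How many shared random bits do $n$ separated agents need to produce one sample of a continuous random vector, if each agent outputs one coordinate? For log-concave pdfs, Li and El Gamal~\cite{li2017} determined this number up to an additive constant that depends only on $n$. We give a short proof of their result, which also yields the correct order of the constant.

In the setting of~\cite{kumar2014,li2017}, every agent observes a discrete random variable $W$, and agent $i$ produces $X_{i}$ from $W$ and private randomness. A prescribed law of $X^{n}=(X_{1},\ldots,X_{n})$ can be obtained from any $W$ that makes the coordinates conditionally independent. The \emph{common entropy}~\cite{kumar2014} and \emph{Wyner's common information}~\cite{wyner1975} are
\[
G=\inf_{W}H(W),\qquad J=\inf_{W}I(W;X^{n}),
\]
where both infima are over such $W$, which need not be discrete in the second. Both quantities are at least the \emph{dual total correlation}~\cite{han1978}
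\[
\ID=h(X^{n})-\sum_{i=1}^{n}h(X_{i}|X_{\backslash i}).
\]

To bound $G$ from above, Li and El Gamal stretch the region $\hyp f$ under the graph of the pdf by a diagonal matrix $D$, tile it with maximal dyadic cubes, and let $W=W_{D\hyp f}$ be the cube containing a uniformly random point. Their main theorem~\cite[Theorem 3]{li2017} states that if $f$ is log-concave, then for a suitable $D$ the difference $H(W_{D\hyp f})-\ID$ is at most
\begin{equation}
\Gamma_{n}=n^{2}\log e+n\bigl(\log n+\log(n+1)+e+2\log e+2\bigr)+2+\log e,\label{eq:old1}
\end{equation}
and hence at most $n^{2}\log e+12n\log n$, and that
\begin{equation}
\ID\le J\le G\le\ID+n^{2}\log e+9n\log n.\label{eq:old2}
\end{equation}
Their proof introduces two functionals, the erosion entropy and the truncated differential entropy. The resulting terms are compared with Shannon entropies through an inequality between sections and projections of convex sets and through estimates of the incomplete gamma function. Averaging over random shifts and dilations then gives~\eqref{eq:old2}.

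Y.~Han~\cite{han2020} sharpened the estimate on truncated densities and extended the theorem to $\beta$-concave pdfs. His argument takes the other steps from~\cite{li2017} and also has a gap quadratic in $n$. We know of no other proof of~\eqref{eq:old2}. The results of Yu and Tan~\cite{yutan} and Yu~\cite{yu2026} for Gaussian pairs concern the asymptotic rate per sample, and do not bound the one-shot quantity $G$ from above.

We keep the construction of~\cite{li2017} and replace its analysis. For an explicit $D$, we prove that
\begin{equation}
\ID\le J\le G\le H(W_{D\hyp f})\le\ID+\Delta_{n},\qquad\Delta_{n}=n\log n+(6+\log e)n+\log96.\label{eq:main}
\end{equation}
For every $n\ge2$, the constant $\Delta_{n}$ is smaller than the gaps in~\eqref{eq:old1} and~\eqref{eq:old2}, so~\eqref{eq:main} contains the whole of their theorem.

The proof works with the $n+1$ numbers
\begin{equation}
a_{i}=\int_{\mathbb{R}^{n-1}}\sup_{x_{i}}f(x)\,dx_{\backslash i},\quad i\in[1:n],\qquad b=\Bigl(\int_{\mathbb{R}^{n}}\sqrt{f(x)}\,dx\Bigr)^{2}.\label{eq:ab}
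\end{equation}
Here $-\log a_{i}$ is the conditional min-entropy of $X_{i}$ given $X_{\backslash i}$, which also appears in~\cite{li2017}, and $\log b$ is the R\'enyi entropy of order $1/2$. Two observations shorten the argument. First, the inequality $\min\{s,f\}\le\sqrt{sf}$ gives the depth of the decomposition a geometric tail controlled by~\eqref{eq:ab}. This removes both auxiliary functionals and the gamma function estimates. Second, the numbers in~\eqref{eq:ab} can be compared with the terms of $\ID$ by integrating the inequality that defines log-concavity. This removes the section--projection inequality, and with it the $n^{2}$ term. We use the classical Pr\'ekopa--Leindler inequality once, and we assume no result from~\cite{li2017}.

Section~\ref{sec:quasi} bounds the entropy of the decomposition in terms of~\eqref{eq:ab}, and Section~\ref{sec:logconcave} deduces~\eqref{eq:main}. The Appendix contains the standard lower bounds and an example showing that the term $n\log n$ is necessary.

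\subsection{Notation}

Logarithms are to base 2, and $n\ge2$ unless stated otherwise. We write $[1:n]=\{1,\ldots,n\}$, $x_{\backslash i}$ for $x$ with its $i$-th entry deleted, $\mathrm{e}_{i}$ for the $i$-th unit vector, and $\V$ for Lebesgue measure on $\mathbb{R}^{n+1}$. For a pdf $f$ on $\mathbb{R}^{n}$, the set
\[
\hyp f=\{(x,z)\in\mathbb{R}^{n}\times\mathbb{R}:\,0<z<f(x)\}
\]
has volume one. A set is \emph{orthogonally convex} if it meets every axis-parallel line in a possibly empty interval. Translations and intersections preserve this property.

A pdf $f$ is \emph{quasiconcave} if all the sets $\{x:f(x)>z\}$ are convex. In that case $\hyp f$ is orthogonally convex, and $\sup_{x_{i}}f$ is quasiconcave and hence Lebesgue measurable. A pdf is \emph{log-concave} if
\begin{equation}
f(x)^{\lambda}f(x')^{1-\lambda}\le f(\lambda x+(1-\lambda)x')\quad\text{for all }x,x'\in\mathbb{R}^{n},\ 0<\lambda<1.\label{eq:lc}
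\end{equation}
A log-concave pdf is quasiconcave and satisfies $f(x)\le Ce^{-c\|x\|}$ for some $C,c>0$~\cite[Lemma 2.2.1]{bgvv}. We use this decay only to know that the integrals and differential entropies in Section~\ref{sec:logconcave} are finite.

\section{Quasiconcave Distributions\label{sec:quasi}}

We begin with the construction of Li and El Gamal. It is convenient to apply $D^{-1}$ to the dyadic cubes instead of applying $D$ to the set. This only relabels the values of their random variable.

\begin{defn}[Dyadic decomposition~\cite{li2017}]
Let $D=\diag(d_{1},\ldots,d_{n+1})$ with all $d_{i}>0$. For $k\in\mathbb{Z}$, the \emph{boxes of level $k$} are the sets $2^{-k}D^{-1}([0,1]^{n+1}+v)$, $v\in\mathbb{Z}^{n+1}$. Let $(X^{n},Z)$ be uniform over $\hyp f$, so that $X^{n}\sim f$. Almost surely this point lies in exactly one box $B_{k}$ of each level, and $B_{k+1}\subseteq B_{k}$. Define the \emph{depth}
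\[
K=\inf\{k\in\mathbb{Z}:\,B_{k}\subseteq\hyp f\},
\]
and let $W_{D\hyp f}=B_{K}$.
\end{defn}

The depth is bounded below because $\hyp f$ has finite volume. Lemma~\ref{lem:tail} below shows that $K<\infty$ almost surely for the pdfs we consider. The values of $W_{D\hyp f}$ are then the maximal boxes inside $\hyp f$, and up to a null set such a box is selected exactly when it contains $(X^{n},Z)$. Given $W_{D\hyp f}$, the point $(X^{n},Z)$ is therefore uniform over a product of intervals, so its coordinates are independent. Moreover, the probability of a maximal box of level $k$ is its volume $2^{-(n+1)k}/\det D$. Hence
\begin{equation}
G\le H(W_{D\hyp f})=\log\det D+(n+1)\E[K].\label{eq:HW}
\end{equation}

\begin{thm}
\label{thm:quasi}Let $f$ be a quasiconcave pdf for which the numbers in~\eqref{eq:ab} are finite, and let $D=\diag(2na_{1},\ldots,2na_{n},12b)$. Then
\[
H(W_{D\hyp f})\le\log b+\sum_{i=1}^{n}\log a_{i}+n\log n+4n+\log96.
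\]
\end{thm}

\begin{example}
Let $X^{n}$ be Gaussian with nonsingular covariance matrix $\Sigma$. Then $a_{i}=\sqrt{(\Sigma^{-1})_{ii}/(2\pi)}$ and $b=(8\pi)^{n/2}\sqrt{\det\Sigma}$, so $\log b+\sum_{i}\log a_{i}=\ID+n$. For a Gaussian pair, Theorem~\ref{thm:quasi} gives $G\le I(X_{1};X_{2})+18.6$.
\end{example}

By~\eqref{eq:HW}, the theorem only requires a tail bound on $K$. We obtain one by trimming the set along one axis at a time, an idea taken from~\cite[Lemma 1]{li2017}.

\begin{lem}
\label{lem:tail}Let $f$ be a quasiconcave pdf, $k\in\mathbb{Z}$, and $s_{i}=2^{-k}/d_{i}$. Then
\[
\P\{K>k\}\le\sum_{i=1}^{n}2s_{i}a_{i}+\sqrt{2s_{n+1}b}.
\]
\end{lem}

\begin{IEEEproof}
Define the orthogonally convex sets
\[
A_{0}=\hyp f,\qquad A_{i}=(A_{i-1}+s_{i}\mathrm{e}_{i})\cap(A_{i-1}-s_{i}\mathrm{e}_{i}),\quad i\in[1:n+1].
\]
By orthogonal convexity, $u\in A_{i}$ if and only if $u+[-s_{i},s_{i}]\mathrm{e}_{i}\subseteq A_{i-1}$. So the sets decrease, and $u\in A_{n+1}$ implies $u+\prod_{i}[-s_{i},s_{i}]\subseteq A_{0}$. Since $B_{k}$ has side lengths $s_{i}$, it follows that $K\le k$ whenever $(X^{n},Z)\in A_{n+1}$. Therefore
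\[
\P\{K>k\}\le\sum_{i=1}^{n+1}\V(A_{i-1}\setminus A_{i}).
\]
On a line parallel to $\mathrm{e}_{i}$, passing from $A_{i-1}$ to $A_{i}$ removes length at most $s_{i}$ from each end of a single interval. For $i\le n$, the projection of $A_{0}$ along $\mathrm{e}_{i}$ is $\{(x_{\backslash i},z):0<z<\sup_{x_{i}}f(x)\}$, which has $n$-dimensional volume $a_{i}$. Hence $\V(A_{i-1}\setminus A_{i})\le2s_{i}a_{i}$. For $i=n+1$, the line above $x$ meets $A_{0}$ in length $f(x)$, so
\[
\V(A_{n}\setminus A_{n+1})\le\int\min\{2s_{n+1},f(x)\}\,dx\le\int\sqrt{2s_{n+1}f(x)}\,dx=\sqrt{2s_{n+1}b}.
\]
Adding these bounds proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:quasi}]
For the given $D$, Lemma~\ref{lem:tail} reads $\P\{K>k\}\le2^{-k}+2^{-k/2}/\sqrt{6}$. Thus
\[
\E[K]\le1+\sum_{k=1}^{\infty}\P\{K>k\}\le2+\frac{\sqrt{2}+1}{\sqrt{6}}<3.
\]
Substituting this and $\det D=12b\,(2n)^{n}\prod_{i}a_{i}$ into~\eqref{eq:HW} gives the result.
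\end{IEEEproof}

\section{Log-Concave Distributions\label{sec:logconcave}}

We now come to the main result.

\begin{thm}
\label{thm:main}Let $X^{n}$ have a log-concave pdf $f$, and let $D=\diag(2na_{1},\ldots,2na_{n},12b)$. Then
\[
\ID\le J\le G\le H(W_{D\hyp f})\le\ID+\Delta_{n},
\]
where
\[
\Delta_{n}=n\log n+(6+\log e)n+\log96<\min\{\Gamma_{n},\ n^{2}\log e+9n\log n\}.
\]
\end{thm}

We recall the Pr\'ekopa--Leindler inequality; see~\cite[Theorem 7.1]{gardner}. If $0<\lambda<1$ and $g,q,r$ are nonnegative integrable functions on $\mathbb{R}^{m}$ with $r(y)^{\lambda}q(y')^{1-\lambda}\le g(\lambda y+(1-\lambda)y')$ for all $y,y'$, then $(\int r)^{\lambda}(\int q)^{1-\lambda}\le\int g$.

The next lemma matches the terms in Theorem~\ref{thm:quasi} with those of $\ID$. Its first part is a known comparison of R\'enyi entropies~\cite[Corollary 7.1]{flm}. Its second part is a conditional version of the one-dimensional bound $h(X)+\log\sup f\le\log e$ of Bobkov and Madiman~\cite{bobkov2011}, from whom we borrow the device of integrating~\eqref{eq:lc} and letting $\lambda\to1$. Related dimension-free inequalities for chord lengths appear in~\cite{abg}.

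\begin{lem}
\label{lem:compare}If $X^{n}$ has a log-concave pdf, then
\begin{align}
\log b & \le h(X^{n})+2n,\label{eq:b}\\
\log a_{i} & \le-h(X_{i}|X_{\backslash i})+\log e,\quad i\in[1:n].\label{eq:a}
\end{align}
\end{lem}

\begin{IEEEproof}
Integrating~\eqref{eq:lc} over $x'$ with $\lambda=1/2$ gives $\sqrt{bf(x)}\le2^{n}$ for every $x$. Hence $\log b\le2n-\log f(X^{n})$, and taking expectations proves~\eqref{eq:b}.

For~\eqref{eq:a}, write $T=X_{i}$ and $Y=X_{\backslash i}$, with joint pdf $f(t,y)$. Fix $0<\lambda<1$ and put
\[
p(y)=\int f(t,y)\,dt,\qquad q(y)=\sup_{t}f(t,y),\qquad r(y)=\Bigl(\int f(t,y)^{\lambda}dt\Bigr)^{1/\lambda}.
\]
Apply~\eqref{eq:lc} to the points $(t,y)$ and $(t',y')$ and integrate over $t$. The right side no longer depends on $t'$, so we may take the supremum over $t'$ on the left. This gives
\begin{equation}
r(y)^{\lambda}q(y')^{1-\lambda}\le\lambda^{-1}p(\lambda y+(1-\lambda)y').\label{eq:pointwise}
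\end{equation}
Since $\int q=a_{i}$ and $\int p=1$, the Pr\'ekopa--Leindler inequality yields
\begin{equation}
\Bigl(\int r\Bigr)^{\lambda}a_{i}^{1-\lambda}\le\lambda^{-1}.\label{eq:integrated}
\end{equation}
With $f(t|y)=f(t,y)/p(y)$, two applications of Jensen's inequality give
\[
\lambda\log\int r\ \ge\ \lambda\,\E\Bigl[\log\frac{r(Y)}{p(Y)}\Bigr]\ =\ \E\Bigl[\log\E\bigl[f(T|Y)^{\lambda-1}\,\big|\,Y\bigr]\Bigr]\ \ge\ (1-\lambda)h(T|Y).
\]
Together with~\eqref{eq:integrated}, this shows that
\[
h(T|Y)+\log a_{i}\le\frac{\log(1/\lambda)}{1-\lambda}.
\]
The right side tends to $\log e$ as $\lambda\to1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compare},
\[
\log b+\sum_{i=1}^{n}\log a_{i}\le\ID+(2+\log e)n.
\]
Theorem~\ref{thm:quasi} and~\eqref{eq:HW} now give $G\le H(W_{D\hyp f})\le\ID+\Delta_{n}$. The standard inequalities $\ID\le J\le G$ are verified in Appendix~\ref{sub:lower}. Finally, since $n\ge2$ and $e+\log e>4$,
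\begin{align*}
\Gamma_{n}-\Delta_{n} & =(n^{2}+1)\log e+n\bigl(\log(n+1)+e+\log e-4\bigr)-\log24\ \ge\ \log(e^{5}/24)>0,\\
n^{2}\log e+9n\log n-\Delta_{n} & =n(n-1)\log e+n(8\log n-6)-\log96\ \ge\ \log(e^{2}/6)>0.
\end{align*}
This completes the proof.\footnote{In the degenerate case $n=1$ we have $\ID=J=G=0$. Theorem~\ref{thm:quasi} still applies, with $a_{1}=\sup f\le4/b$, and gives $H(W_{D\hyp f})\le6+\log96<\Gamma_{1}$.}
\end{IEEEproof}

\begin{rem}
The Pr\'ekopa--Leindler inequality affects the gap only by a constant factor. To avoid it, integrate~\eqref{eq:pointwise} over $y$ alone and over $y'$ alone, obtaining
\[
(\sup q)^{1-\lambda}\int r^{\lambda}\le\lambda^{-n},\qquad(\sup r)^{\lambda}\int q^{1-\lambda}\le\lambda^{-1}(1-\lambda)^{1-n}.
\]
Raise these to the powers $\lambda$ and $1-\lambda$ and multiply. Since $\int r\le(\sup r)^{1-\lambda}\int r^{\lambda}$ and $\int q\le(\sup q)^{\lambda}\int q^{1-\lambda}$, we recover~\eqref{eq:integrated} with an extra factor $(\lambda^{\lambda}(1-\lambda)^{1-\lambda})^{1-n}$ on the right. Taking $\lambda=1/n$ gives~\eqref{eq:a} with an extra term of at most $3\log n$. The resulting gap $\Delta_{n}+3n\log n$ is still smaller than that in~\eqref{eq:old2} for all $n\ge3$.
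\end{rem}

No other choice of common randomness can improve the leading term of $\Delta_{n}$.

\begin{prop}
\label{prop:tight}For every $n\ge2$ and $\delta>0$, there is a log-concave pdf on $\mathbb{R}^{n}$ for which
\[
G\ge J\ge\ID+n\log n-n\delta.
\]
\end{prop}

Appendix~\ref{sub:tight} gives the example.

\section{Conclusion}

The theorem of Li and El Gamal follows from a tail bound on the depth of their decomposition and a term-by-term comparison of R\'enyi and Shannon entropies. The comparison loses only a constant number of bits per coordinate. As a result, the suprema of $G-\ID$ and of $J-\ID$ over log-concave pdfs on $\mathbb{R}^{n}$ are both $n\log n+O(n)$, and the dyadic decomposition achieves this order. We have not tried to optimize the linear term, and our bounds do not determine how large $G-J$ can be.

\appendix

\subsection{The Dual Total Correlation Lower Bound\label{sub:lower}}

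These inequalities are known~\cite{li2017}. We have $J\le G$ because $I(W;X^{n})\le H(W)$. Now let $W$ make the coordinates conditionally independent, and assume that $I(W;X^{n})<\infty$, since otherwise there is nothing to prove. All marginals of a log-concave pdf have finite differential entropy, so every term below is finite, and
\[
h(X^{n}|W)=\sum_{i=1}^{n}h(X_{i}|W)=\sum_{i=1}^{n}h(X_{i}|W,X_{\backslash i})\le\sum_{i=1}^{n}h(X_{i}|X_{\backslash i}).
\]
Subtracting from $h(X^{n})$ gives $I(W;X^{n})\ge\ID$.

\subsection{Proof of Proposition~\ref{prop:tight}\label{sub:tight}}

Consider the log-concave pdf
\[
f(x)\propto2^{-\delta\sum_{i}|x_{i}|}\,\mathbf{1}\{0\le x_{1}+\cdots+x_{n}\le1\}.
\]
Given $X_{\backslash i}$, the pdf of $X_{i}$ is supported on an interval of length one, over which it varies by a factor of at most $2^{\delta}$. It is therefore bounded by $2^{\delta}$. Hence $h(X_{i}|X_{\backslash i})\ge-\delta$ and $\ID\le h(X^{n})+n\delta$.

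Let $W$ make the coordinates conditionally independent, with $I(W;X^{n})<\infty$. For almost every $w$, the support of $X^{n}$ given $W=w$ is a product set contained in the slab $\{0\le\sum_{i}x_{i}\le1\}$. The diameters $\ell_{1},\ldots,\ell_{n}$ of its factors thus satisfy $\sum_{i}\ell_{i}\le1$. By the inequality of arithmetic and geometric means,
\[
h(X^{n}|W=w)\le\sum_{i=1}^{n}\log\ell_{i}\le-n\log n.
\]
Consequently $I(W;X^{n})\ge h(X^{n})+n\log n\ge\ID+n\log n-n\delta$, and the proposition follows by taking the infimum over $W$.

\begin{thebibliography}{99}

\bibitem{li2017}
C.~T. Li and A.~El~Gamal, ``Distributed simulation of continuous random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, pp.~6329--6343, 2017. Statement numbers refer to arXiv:1601.05875.

\bibitem{kumar2014}
G.~R. Kumar, C.~T. Li, and A.~El~Gamal, ``Exact common information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014, pp.~161--165.

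\bibitem{wyner1975}
A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~163--179, 1975.

\bibitem{han1978}
T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Information and Control}, vol.~36, no.~2, pp.~133--156, 1978.

\bibitem{han2020}
Y.~Han, ``Constrained functional value under general convexity conditions with applications to distributed simulation,'' arXiv:2001.06085, 2020.

\bibitem{yutan}
L.~Yu and V.~Y.~F. Tan, ``On exact and $\infty$-R\'enyi common informations,'' arXiv:1810.00295, 2018.

\bibitem{yu2026}
L.~Yu, ``Exact common information and exact channel synthesis for correlated Gaussian sources,'' arXiv:2608.26012, 2026.

\bibitem{bgvv}
S.~Brazitikos, A.~Giannopoulos, P.~Valettas, and B.-H. Vritsiou, \emph{Geometry of Isotropic Convex Bodies}. Providence, RI: American Mathematical Society, 2014.

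\bibitem{gardner}
R.~J. Gardner, ``The Brunn--Minkowski inequality,'' \emph{Bull. Amer. Math. Soc.}, vol.~39, no.~3, pp.~355--405, 2002.

\bibitem{flm}
M.~Fradelizi, J.~Li, and M.~Madiman, ``Concentration of information content for convex measures,'' \emph{Electron. J. Probab.}, vol.~25, 2020.

\bibitem{bobkov2011}
S.~Bobkov and M.~Madiman, ``The entropy per coordinate of a random vector is highly constrained under convexity conditions,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, pp.~4940--4954, 2011.

\bibitem{abg}
D.~Alonso-Guti\'errez, J.~Bernu\'es, and B.~Gonz\'alez~Merino, ``An extension of Berwald's inequality and its relation to Zhang's inequality,'' arXiv:1908.01154, 2019.

\end{thebibliography}

\end{document}
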